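\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\lik}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Info}{\mathcal{I}}
\newcommand{\Dem}{\mathbb{D}}
\newcommand{\Ev}{\mathbb{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A closed form for the phylodynamic likelihood of a large outbreak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the genealogy of samples from a nonlinear, structured, stochastic epidemic that starts from a fixed number of cases in a population of size $N$.
When the number of samples is proportional to $N$, we show that the exact likelihood is asymptotically equal to a linear birth-death likelihood times an explicit Gaussian correction.
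The correction needs no simulation: to any prescribed accuracy, it is obtained from a number of birth-death likelihood evaluations that does not grow with $N$.
We deduce local asymptotic normality, a formula for the Fisher information in a single genealogy, and an efficient estimator.
We also determine the consequences of omitting the correction.
\end{abstract}

\maketitle

\section{Introduction}

The genealogy of pathogens sampled during an epidemic holds information about how the epidemic spread, and phylodynamic inference aims to extract it (Grenfell et al., 2004).
The natural instrument is the likelihood of the genealogy under a transmission model.
One needs to know whether this can be evaluated for realistic models and sample sizes, and how precise the resulting estimates are.
Both questions are hard because lineages compete for susceptible hosts, so that every branch of the tree depends on every other through a population that is mostly unobserved.

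Likelihood-based work has followed three lines.
The first is exact.
Building on Vaughan et al.\ (2019), King et al.\ (2022) expressed the likelihood for an unstructured Markov population model as the solution of a filter equation, and King et al.\ (2024) extended this to structured models.
The hidden state in that equation comprises the population and the deme of every lineage, and the equation is generally solved by Monte Carlo.
The second line uses linear birth-death processes, whose likelihood is quickly computed by pruning (Maddison et al., 2007; Stadler, 2010; Stadler and Bonhoeffer, 2013).
Nonlinearity is then approximated, for example by letting the rates follow an epidemic trajectory (K\"uhnert et al., 2014).
The third uses the coalescent, driven by a deterministic trajectory (Volz et al., 2009; Volz, 2012), a simulated one (Rasmussen et al., 2011), or the linear noise approximation (Tang et al., 2023).
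King et al.\ (2024) single out the validity of such approximations, their biases, and the information they lose as matters of concern.
For count data, an approximate likelihood with a large-population consistency theorem is available (Whitehouse et al., 2023).
For the genealogy of a nonlinear epidemic, we know of no approximation whose error in log likelihood has been shown to vanish, and of no efficiency theory, even for the SIR model.

In this paper we supply both, for structured outbreaks that grow from a fixed number of cases and are followed until $\kappa N$ samples have been taken.
The main result (Theorem~\ref{thm:main}) is that the exact likelihood $\lik$ satisfies
\begin{equation}\label{eq:intro}
\log\lik\;\approx\;\Lambda-\tfrac12\log\det(I+B\Sigma)+\tfrac12\,\eta^{\top}\Sigma\,(I+B\Sigma)^{-1}\eta .
\end{equation}
Here $\Lambda$ is the log likelihood of a linear birth-death model whose rates are read from the deterministic epidemic curve.
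The vector $\eta$ and the matrix $B$ are its score and observed information with respect to piecewise-constant changes in the log rates.
The matrix $\Sigma$ comes from linearizing the deterministic model and does not involve the data.
The \emph{absolute} error in \eqref{eq:intro} tends to zero as $N$, and then the number of pieces, tends to infinity.
We go on to find the information in the genealogy (Theorem~\ref{thm:lan}) and an estimator that attains the resulting bound (Theorem~\ref{thm:est}).

Several ingredients are classical.
Comparing an interacting system with independent particles, and obtaining a quadratic Gaussian limit for the log density, is the method of Sznitman (1984) and Shiga and Tanaka (1985).
Passing from complete to incomplete data by conditional expectation follows Le Cam and Yang (1988).
That an epidemic follows its deterministic curve up to a random delay is well known (see Barbour and Reinert, 2013).
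Two further ideas are needed here.
The delay makes comparison with any fixed time-varying linear process singular, so we let the \emph{observed number of samples} serve as the clock.
Moreover, the genealogy is one tree, with hidden demes along its branches, and not a collection of independent observations.
We prove a forgetting lemma which shows that the hidden state near the root has a negligible effect on what the tree reveals about later events.

The models are defined in \S\ref{sec:prelim} and exemplified in \S\ref{sec:examples}.
In \S\ref{sec:driven} we construct the linear process and show that its hidden fluctuations are Gaussian given the genealogy.
The theorems are derived in \S\ref{sec:results} and applied to the SIR model in \S\ref{sec:illus}.
Their limitations are discussed in \S\ref{sec:disc}.

\section{Mathematical preliminaries}\label{sec:prelim}

\para{Population process}
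Let $N$ be the population scale, and let the parameter $\theta$ range over an open set $\Theta\subset\mathbb{R}^q$.
The state $X_t\in\mathbb{Z}^p$ is measured from the disease-free state, and $X_0$ depends on neither $N$ nor $\theta$.
The coordinates indexed by $\Dem\subset\{1,\dots,p\}$, collectively $X^{\Dem}$, count the individuals in each \emph{deme}.
The others record quantities such as cumulative infections.

There is a finite set $\Ev$ of event types.
An event of type $u$ befalls each individual in deme $d(u)$ at rate $a_u(X_t/N,\theta)$.
It replaces that individual by a list of offspring, whose demes are fixed by $u$, and it adds $v_u$ to $X$.
Lists of length zero, one and two describe death, migration and birth, and longer lists are allowed.
If $\sigma_u=1$, the event also yields a sample of the individual, with a label determined by $u$; otherwise $\sigma_u=0$.
We write $P_\theta$ for the law of the resulting individual-level history, and $\mathcal{F}_t$ for its filtration.

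\para{Visible genealogy}
Let $C_t$ be the number of samples up to time $t$, and $S_j$ the time of the $j$-th sample.
Fix $\kappa>0$ and put $n=\fl{\kappa N}$.
On the event $E_N=\{S_n<\infty\}$, we observe the genealogy $\Vis_N$ of the first $n$ samples, traced back to time $0$.
It records the tree, the times of its branch points and samples, and the sample labels.
It does not record the demes occupied along the branches.
Its density with respect to a fixed dominating measure is the exact likelihood, $\lik_N(\theta)$.

\para{Assumptions}
Suppressing $\theta$, define a matrix $A(x)$ and a vector $\psi(x)$ by
\[
A(x)\,y=\sum_u a_u(x)\,y_{d(u)}\,v_u,\qquad \psi(x)\cdot y=\sum_u\sigma_u\,a_u(x)\,y_{d(u)} .
\]
The deterministic model is $\dot x=A(x)x$.
We assume the following throughout $\Theta$.
\begin{itemize}
\item[(A1)] The $a_u$ are bounded, measurable and nonnegative.
\item[(A2)] Each deme is \emph{fertile} or \emph{sterile}.
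Sterile individuals are never sampled and have only sterile offspring.
From any one fertile individual, some finite sequence of non-sampling events leads to a population with no fertile member.
Other such sequences lead to populations whose sole fertile member lies in any prescribed fertile deme.
The initial population has a fertile member, and some event type is a sampling event.
\item[(A3)] The Perron root $r$ of the fertile block of $A(0)$ is positive and is an algebraically simple eigenvalue of $A(0)$.
All other eigenvalues have real part less than $r/2$.
The eigenvector $w$, scaled so that $\psi(0)\cdot w=r$, has $w_i>0$ for $i\in\Dem$.
\item[(A4)] For some $\kappa'>\kappa$, there is a $C^2$ function $x(c)=x(c,\theta)$ on $[0,\kappa']\times\Theta$ with
\[
\bar\psi(c)\,x'(c)=A(x(c))\,x(c),\qquad x(0)=0,\qquad x'(0)=w,
\]
where $\bar\psi(c)=\psi(x(c))\cdot x(c)$.
For $c>0$ and $i\in\Dem$, $x_i(c)>0$.
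Each $a_u$ is positive and $C^2$ in a neighborhood of $\{(x(c,\theta),\theta)\}$.
\end{itemize}
The curve $x(c)$ is the deterministic outbreak, parameterized by the cumulative number of samples divided by $N$.
It is the strong unstable manifold of the disease-free state, which is smooth in $(c,\theta)$ when the rates are (Cabr\'e et al., 2003).
In essence, (A4) asks that sampling stop before this outbreak is over.

We abbreviate $a_u[c]=a_u(x(c),\theta)$.
The symbol $\Gamma$ denotes large constants, locally uniform in $\theta$, which may change from line to line.
Note that $\bar\psi(c)=rc+O(c^2)$, and that $\bar\psi(c)/c$ and $x_i(c)/c$, $i\in\Dem$, lie in $[1/\Gamma,\Gamma]$.

\para{Linearization}
Define
\[
\rho_u(c)=\frac{x_{d(u)}(c)\,a_u[c]}{\bar\psi(c)},\qquad
\tilde v_u(c)=v_u-\sigma_u\,x'(c),\qquad
D(c)\,y=\sum_u a_u[c]\,y_{d(u)}\,\tilde v_u(c).
\]
Thus $\rho_u$ is the number of type-$u$ events per sample, and it lies in $[1/\Gamma,\Gamma]$.
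The equation in (A4) says that $D(c)x(c)=0$.
The matrix $D(0)=A(0)-w\,\psi(0)^\top$ annihilates $w$ and acts as $A(0)$ modulo $w$.
Its eigenvalues therefore all have real part below $r/2$.
Consequently there are $b\in(0,\frac14)$ and an inner product $(\cdot,\cdot)$ on $\mathbb{R}^p$, with norm $|\cdot|$, such that, locally uniformly in $\theta$,
\begin{equation}\label{eq:dissip}
(y,D(c)y)\le\big(r(\tfrac12-2b)+\Gamma c\big)\,|y|^2 .
\end{equation}
Let $\Phi$ solve $\partial_c\Phi(c,c')=D(c)\Phi(c,c')/\bar\psi(c)$ with $\Phi(c',c')=I$.
By \eqref{eq:dissip},
\begin{equation}\label{eq:Phi}
|\Phi(c,c')|\le\Gamma\,(c/c')^{1/2-2b},\qquad 0<c'\le c\le\kappa .
\end{equation}

Let $H$ be the Hilbert space of functions $f=(f_u(c))$ on $\Ev\times[0,\kappa)$ with $\|f\|^2=\sum_u\int f_u^2\rho_u\,\dd c$.
With $g_u(c)=\nabla_x\log a_u(x(c),\theta)$, define the \emph{feedback operator}
\[
(Kf)_u(c)=g_u(c)\cdot\sum_{u'}\int_0^c\Phi(c,c')\,\tilde v_{u'}(c')\,f_{u'}(c')\,\rho_{u'}(c')\,\dd c' .
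\]
It describes how an excess of earlier events alters the later per-capita rates.
By \eqref{eq:Phi}, $K$ is a Hilbert--Schmidt Volterra operator, so $I-K$ is invertible.
We set
\[
\Sigma=(I-K)^{-1}(I-K^*)^{-1}-I .
\]

Let $k^0_u(c)$ be the $\theta$-gradient of $\log a_u(x,\theta)$ with $x$ held fixed at $x(c)$.
Let $k_u(c)=k^0_u(c)+g_u(c)\cdot\partial_\theta x(c)$ be the $\theta$-gradient of $\log a_u[c]$.
We regard $k^0$ and $k$ as linear maps $\mathbb{R}^q\to H$.
Differentiating $D(c)x(c)=0$ in $\theta$ gives
$\partial_c\partial_\theta x=D\,\partial_\theta x/\bar\psi+\sum_u\tilde v_u\rho_uk_u$.
Since $\partial_\theta x=O(c)$, variation of constants and \eqref{eq:Phi} yield
\[
k=k^0+Kk,\qquad\text{that is,}\qquad k=(I-K)^{-1}k^0 .
\]

\para{Discretization}
Divide $[0,\kappa)$ into $m$ equal cells, and let $H_m\subset H$ consist of the functions constant on each cell.
The normalized indicators of the sets $\{u\}\times\text{cell}$ form an orthonormal basis $(e_i)$, by which we identify $H_m$ with $\mathbb{R}^{m|\Ev|}$.
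Let $K_m$ be the matrix $\ip{e_i,Ke_j}$, with the entries for which $e_i$ and $e_j$ share a cell set to zero.
It is strictly triangular.
Let $k_m^0$ be the projection of $k^0$ on $H_m$, and put
\[
\Sigma_m=(I-K_m)^{-1}(I-K_m^\top)^{-1}-I,\qquad k_m=(I-K_m)^{-1}k_m^0 .
\]
As $m\to\infty$, we have $K_m\to K$ in Hilbert--Schmidt norm.
Hence $\Sigma_m\to\Sigma$ in operator norm and $k_m\to k$.

\para{Changes of rate}
Suppose that, under one law, type-$u$ events have intensity $\lambda_u$ and compensated counting process $M_u$.
Suppose that a second law multiplies the corresponding per-capita rates by $1+N^{-1/2}\omega_u(t)$, with $\omega$ predictable.
If $\sup|\omega|=O_P(1)$ and $\sum_u\int\lambda_u\,\dd t=O_P(N)$, Taylor expansion of the density $L_N$ of the second law with respect to the first gives
\begin{equation}\label{eq:girs}
\log L_N=\frac1{\sqrt N}\sum_u\int\omega_u\,\dd M_u-\frac1{2N}\sum_u\int\omega_u^2\,\lambda_u\,\dd t+o_P(1).
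\end{equation}
By Lenglart's inequality, the right side changes little, in probability, when $\omega$ is replaced by a predictable $\omega'$ for which $N^{-1}\sum_u\int(\omega_u-\omega_u')^2\lambda_u\,\dd t$ is small in probability.
For the density formula, this inequality, and the martingale central limit theorem, see Andersen et al.\ (1993, Ch.~II).

\section{Examples}\label{sec:examples}

In each example, the rates are cut off at unreachable states so that (A1) holds, and the epidemic is taken to be supercritical.

\para{SIR, S\textsuperscript{2}IR and SIRS models}
In the SIR model there is one deme, and a second coordinate $x_J$ counts infections.
The per-capita rates of infection, recovery and sampling are $\beta(1-x_J)$, $\gamma$ and $\psi$.
The eigenvalues of $A(0)$ are $\beta-\gamma$ and $0$.
With several susceptible classes, there is one counter for each.
With waning immunity, the recovered hosts form a sterile deme, which contributes a negative eigenvalue.
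Sampling may or may not remove the host, and its rate may depend on the state, including the number of samples so far.

\para{SEIR and SI\textsuperscript{2}R models}
With a latent period, both the exposed and the infectious demes are fertile.
The fertile block of $A(0)$ has negative trace, so its second eigenvalue is negative and (A3) holds.
For a model with two communicating infectious classes, (A3) holds when the trace of that block is less than $3r/2$.

\para{Models not covered}
Demes coupled so weakly that a second eigenvalue reaches $r/2$ violate (A3).
We also exclude seasonal forcing, and events such as host births that occur in the absence of infection.

\section{Sample-driven genealogy processes}\label{sec:driven}

\para{Definition}
For a step function $z\in H$, let $Q_{\theta,z}$ be the law of the history when the per-capita rates are
\[
a_u[C_{t-}/N]\,\exp\{N^{-1/2}z_u(C_{t-}/N)\},
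\]
and write $Q_\theta=Q_{\theta,0}$.
When we need to run $Q_\theta$ beyond $S_n$, we use the rates $a_u[\min(C_{t-}/N,\kappa')]$.
Let $\Lambda_N(\theta,z)$ be the log likelihood of $\Vis_N$ under $Q_{\theta,z}$.

All histories compatible with a given genealogy have the same path $C$, and hence the same rates.
Therefore $\Lambda_N(\theta,z)$ is exactly the log likelihood of a \emph{linear} multitype birth-death process, with piecewise-constant rates read from the sample times, as in the skyline models of Stadler et al.\ (2013).
It can be evaluated by one sweep of the pruning equations along the time axis and $O(n)$ operations on $|\Dem|\times|\Dem|$ matrices (Louca and Pennell, 2020).

For the rest of this section, fix $\theta$ and a sequence $\theta_N=\theta+O(N^{-1/2})$, and put $Q=Q_{\theta_N}$.
By passing to subsequences, we may suppose that $\sqrt N(\theta_N-\theta)$ converges.
Quantities defined for finite $N$ are evaluated at $\theta_N$, and their limits at $\theta$.
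Let $M_u$ be the $Q$-compensated count of type-$u$ events, and set
\[
Z_t=X_t-N\,x(C_t/N),\qquad Y_t=\frac{Z_t}{\sqrt N},\qquad
\xi_N(f)=\frac1{\sqrt N}\sum_u\int_0^{S_n}f_u(C_{t-}/N)\,\dd M_u(t).
\]
We write $\xi_N^m$ for the vector $(\xi_N(e_i))_i$.

\para{Tracking the deterministic curve}
Let $\pi>0$ be the probability that the fertile population survives forever in the branching process with constant rates $a_u(0,\theta)$.

\begin{lemma}\label{lem:track}
For every $\delta\in(0,\kappa]$, $Q(S_{\fl{\delta N}}<\infty)\to\pi$.
For every $\alpha>0$ there is an $R$ such that, for all $\delta\in(0,\kappa]$,
\[
\limsup_N Q\Big(\sup_{t\le S_{\fl{\delta N}}}|Y_t|>R\sqrt\delta\ \text{ or }\int_0^{S_{\fl{\delta N}}}|X_t^{\Dem}|\,\dd t>R\delta N\;\Big|\;E_N\Big)\le\alpha .
\]
\end{lemma}

\begin{proof}
Write $c=C/N$.
An event of type $u$ changes $Z$ by $\tilde v_u(c)+O(1/N)$.
Since $D(c)x(c)=0$, the drift of $Z$ is $D(c)Z+O(|X^{\Dem}|/N)$.

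Fix a small $\varepsilon>0$ and a large integer $j_0$.
Let $T^*$ be the first time from $S_{j_0}$ on at which $|Z|>\varepsilon C$ or $C=n$.
Between $S_{j_0}$ and $T^*$ we have $|X|\le\Gamma C$, and the total sampling rate $\Psi=N\bar\psi(c)+\psi(x(c))\cdot Z$ satisfies
\begin{equation}\label{eq:Psi}
\Psi/C\ge\max\{1/\Gamma,\ r-\Gamma c-\Gamma\varepsilon\}.
\end{equation}
In particular, $T^*$ is finite whenever $S_{j_0}$ is.
If $\mathcal{A}$ denotes the generator, then by \eqref{eq:dissip},
\[
\mathcal{A}|Z|^2\le(r(1-4b)+\Gamma c)\,|Z|^2+\Gamma C .
\]
For $\lambda\in\{1-2b,\,2\}$, put $\varpi=C^{-\lambda}e^{-\Gamma_1C/N}$, with $\Gamma_1$ to be chosen.
When $j_0$ and $N$ are large, a sample lowers $\varpi$ by a fraction between $(1-\varepsilon)(\lambda+\Gamma_1c)/C$ and $(\lambda+\Gamma_1c)/C$.
It leaves $|Z|^2$ no smaller than $(1-\varepsilon)|Z|^2-\Gamma/\varepsilon$.
Hence, for a constant $\Gamma'$ depending on $\varepsilon$ and $\Gamma_1$,
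\[
\mathcal{A}(\varpi|Z|^2)\le\varpi\Big[r(1-4b)+\Gamma c-(1-\varepsilon)^2(\lambda+\Gamma_1c)\frac\Psi C\Big]|Z|^2+\Gamma'\varpi\,C .
\]
By \eqref{eq:Psi}, $(\lambda+\Gamma_1c)\Psi/C\ge\lambda(r-\Gamma c-\Gamma\varepsilon)+\Gamma_1c/\Gamma$.
The bracket is therefore negative once $\Gamma_1$ is large and $\varepsilon$ small.
We fix these two constants and absorb them into $\Gamma$, obtaining $\mathcal{A}(\varpi|Z|^2)\le\Gamma C^{-\lambda}\Psi$.
As $\Psi$ is the intensity of $C$, every stopping time $T\in[S_{j_0},S_j\wedge T^*]$ satisfies
\begin{equation}\label{eq:lyap}
\E\big[C_T^{-\lambda}|Z_T|^2\,\big|\,\mathcal{F}_{S_{j_0}}\big]\le\Gamma\Big(j_0^{-\lambda}|Z_{S_{j_0}}|^2+\sum_{i=j_0}^{j}i^{-\lambda}\Big).
\end{equation}

For fixed $j_0$, the history up to $S_{j_0}$, on the event that this is finite, converges in total variation to that of the constant-rate branching process.
Also $Nx(j_0/N)\to j_0w$.
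For that process, $e^{-rt}(X_t,C_t)\to W\cdot(w,1)$ almost surely, where $W>0$ exactly when the fertile population survives.
(This is the theorem of Athreya, 1968, in the form of Janson, 2004, Theorem~3.1, with event counters included as inactive types.)
Thus, as $N\to\infty$ and then $j_0\to\infty$, we have $Q(S_{j_0}<\infty)\to\pi$, and $Z_{S_{j_0}}/j_0\to0$ in probability on this event.

Taking $\lambda=2$ in \eqref{eq:lyap}, the conditional probability that $|Z_{T^*}|>\varepsilon C_{T^*}$ is at most $\Gamma(j_0^{-2}|Z_{S_{j_0}}|^2+1/j_0)$.
This is small for large $j_0$, and otherwise $T^*=S_n<\infty$.
The first assertion follows.

Next take $\lambda=1-2b$ and $j=\fl{\delta N}$, and stop when $|Z|^2$ first exceeds $R^2j$.
The conditional probability that this happens by time $S_j\wedge T^*$ is at most $\Gamma(1+j^{-2b}|Z_{S_{j_0}}|^2)/R^2$, and $j^{-2b}\to0$.
Finally, $|X|\le\Gamma\Psi$ before $T^*$, so $\int_{S_{j_0}}^{S_j\wedge T^*}|X_t|\,\dd t$ has conditional mean at most $\Gamma j$.
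The period before $S_{j_0}$ contributes $O_P(1)$ to both $\sup|Z|$ and the integral.
\end{proof}

In particular, conditioning on $E_N$ is asymptotically the same as conditioning on $\{S_{\fl{\delta N}}<\infty\}$, which does not disturb the dynamics after $S_{\fl{\delta N}}$.

\para{Comparison with the nonlinear process}
Let $\xi_u$, $u\in\Ev$, be independent Gaussian martingales on $[0,\kappa]$ with variances $\int_0^c\rho_u$.
Put $\xi(f)=\sum_u\int f_u\,\dd\xi_u$ and $\xi^m=(\xi(e_i))_i$, and let
\[
Y(c)=\sum_u\int_0^c\Phi(c,c')\,\tilde v_u(c')\,\dd\xi_u(c'),\qquad (K\xi)_u(c)=g_u(c)\cdot Y(c).
\]
For $h\in\mathbb{R}^q$ and $y\in H_m$, define
\[
F_{m,h}(y)=\exp\big\{\ip{y,K_my+k^0_mh}-\tfrac12\|K_my+k_m^0h\|^2\big\}.
\]
Because $\det(I-K_m)=1$, this is the density of $\mathcal{N}(k_mh,I+\Sigma_m)$ with respect to $\mathcal{N}(0,I)$.

\begin{lemma}\label{lem:lr}
Let $h_N\to h$.
Let $L_N$ be the density on $E_N$, with respect to $Q$, of the history up to $S_n$ under
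{\rm(i)} $P_{\theta_N+h_N/\sqrt N}$ or {\rm(ii)} $Q_{\theta_N+h_N/\sqrt N,\,z}$.
Under $Q(\cdot\,|E_N)$, the variables $\xi_N(f)$, for step functions $f$, and $L_N$ converge jointly in law to $\xi(f)$ and
\[
L=\exp\Big\{\sum_u\int\omega_u\,\dd\xi_u-\tfrac12\|\omega\|^2\Big\},\qquad
\omega=\begin{cases}K\xi+k^0h&\text{in case {\rm(i)}},\\ z+kh&\text{in case {\rm(ii)}}.\end{cases}
\]
Moreover $\E[L_N|E_N]\to\E L=1$, and in case {\rm(i)}, $\E|F_{m,h}(\xi^m)-L|\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and consider the interval $[S_{\fl{\delta N}},S_n]$.
By Lemma~\ref{lem:track}, $X/N=x(C/N)+O_P(N^{-1/2})$ there.
So $C/N$ converges uniformly to the solution of $\dot c=\bar\psi(c)$ started from $\delta$.
The predictable variation of $M_u/\sqrt N$, accumulated while $C/N$ passes from $\delta$ to $c$, tends to $\int_\delta^c\rho_u$.
Different types do not jump together, so the martingale central limit theorem gives the limits $\xi_u-\xi_u(\delta)$.

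On the same interval, $\dd Y=D\,Y\,\dd t+N^{-1/2}\sum_u\tilde v_u\,\dd M_u$, up to an error whose integral is $o_P(1)$.
Solve this by variation of constants.
By \eqref{eq:Phi} and Lemma~\ref{lem:track}, the initial value contributes $O_P(\delta^{-1/2+2b}\sqrt\delta)=O_P(\delta^{2b})$.
The contribution of $(0,\delta)$ to $Y(c)$ is of the same order.
Letting $\delta\downarrow0$, we find that $Y_{S_{\fl{cN}}}$ converges in law to $Y(c)$, locally uniformly on $(0,\kappa]$ and jointly with the martingales.

Now use \eqref{eq:girs}.
In case (i), the perturbation is $g_u\cdot Y_{t-}+k_u^0h+o_P(1)$, uniformly in $t\le S_n$.
In case (ii), it is $z_u+k_uh+o(1)$.
By Lemma~\ref{lem:track}, the period before $S_{\fl{\delta N}}$ contributes $O_P(\sqrt\delta)$ to \eqref{eq:girs} and to $\xi_N(f)$.
After that time, we may replace the perturbation by its values at the left endpoints of a fine grid in $c$, with small error.
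The integrals then become finite sums, which converge.
This proves the convergence in law.

That $\E L=1$ is clear in case (ii).
In case (i), the It\^o isometry shows that $F_{m,h}(\xi^m)\to L$ in probability.
The entropies
\[
\E[F_{m,h}\log F_{m,h}]=\tfrac12\|K_m(I-K_m)^{-1}\|_{\mathrm{HS}}^2+\tfrac12\|k_mh\|^2
\]
are bounded.
Hence the convergence holds in $L^1$, and $\E L=1$.

Finally, $\E[L_N;E_N]$ is the probability of $E_N$ under the perturbed law.
On any fixed interval $[0,t]$, that law converges in total variation to the constant-rate branching process.
As $E_N$ requires that either $S_n\le t$ or a fertile individual is alive at time $t$, its probability has upper limit at most $\pi$.
So $\limsup\E[L_N|E_N]\le1$, and Fatou's lemma gives the reverse inequality.
\end{proof}

It follows that $L_N$ is uniformly integrable.
Since $L>0$, all the laws in Lemma~\ref{lem:lr}, conditioned on $E_N$, are mutually contiguous.

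\para{Families}
Let $c(t)$ solve $\dot c=\bar\psi(c)$ with $c(0)=\kappa$, and put $\bar x(t)=x(c(t))$.
These are defined for all $t\le0$ and for small $t>0$, and $c(t)\to0$ as $t\to-\infty$.
Consider the branching process with the deterministic rates $a_u[c(t)]$.
Let $\mathsf{P}_{i,s}$, with expectation $\mathsf{E}_{i,s}$, be the law of the \emph{family} founded by one individual in deme $i$ at time $s$, and put
\[
\nu_s=\sum_{i\in\Dem}\bar x_i(s)\,\mathsf{P}_{i,s}.
\]
Since $\dot{\bar x}=A(\bar x)\bar x$, the integral under $\nu_s$ of the occupancy of deme $j$ at time $t\ge s$ is $\bar x_j(t)$.
Norms and inner products of functions of a family are taken in $L^2(\nu_s)$.

For $f\in H$ vanishing on $[0,c(s)]$, let $\Xi_f$ be the integral of $f_u(c(t))$ against the family's compensated event counts.
Then $\mathsf{E}_{i,s}\Xi_f=0$ and $\|\Xi_f\|=\|f\|$.
Let $\Tr^{T}$ be the genealogy of the family's samples up to time $T$, with $\Tr^T=\emptyset$ if there are none.
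Define
\[
\varphi_s^T=\varphi_s^T(i,\Tr^T)=\mathsf{E}_{i,s}[\Xi_f\,|\,\Tr^T].
\]
This is what the family's genealogy reveals about its noise when the founder's deme is known.
The next lemma says that, for a remote founder, the deme is not needed.
Nor is the number of founders that leave no samples.

\begin{lemma}[Forgetting]\label{lem:forget}
There is a self-adjoint operator $B$ on $H$, $0\le B\le I$, with the following property.
Let $f\in H$ vanish near $c=0$, and let $\alpha>0$.
For all sufficiently negative $s$, and then all sufficiently small $\varepsilon>0$,
\[
\big|\,\|\varphi^\varepsilon_s\|^2-\ip{f,Bf}\big|<\alpha\qquad\text{and}\qquad\|\varphi_s^\varepsilon-\chi(\Tr^{-\varepsilon})\|<\alpha,
\]
for some bounded function $\chi$ that does not depend on the founder's deme and has $\chi(\emptyset)=0$.
\end{lemma}

\begin{proof}
Write $\varphi_s=\varphi_s^0$ and $B_s(f)=\|\varphi_s\|^2\le\|f\|^2$.
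Take a family founded at time $s-1$, and index its members alive at time $s$ by $\ell$, with demes $i_\ell$ and genealogies $\Tr_\ell^0$.
Given the history up to $s$ and all the $\Tr^0_\ell$, the conditional mean of $\Xi_f$ is $\sum_\ell\varphi_s(i_\ell,\Tr^0_\ell)$.
Given the history up to $s$, the terms of this sum are independent and centered.
Its squared norm in $L^2(\nu_{s-1})$ is therefore $B_s(f)$.
As $\varphi_{s-1}$ is a further conditional expectation,
\begin{equation}\label{eq:incr}
B_s(f)-B_{s-1}(f)=\int\Big(\sum_\ell\varphi_s(i_\ell,\Tr^0_\ell)-\varphi_{s-1}\Big)^2\dd\nu_{s-1}.
\end{equation}
Thus $B_s(f)$ decreases as $s\to-\infty$, and the left side of \eqref{eq:incr} tends to zero.
The limit of $B_s$ is a quadratic form, bounded by $\|f\|^2$, on a dense subspace of $H$.
It defines $B$.

Fix a fertile deme $i_0$.
For a genealogy $\Tr$ rooted at time $s$, let $\Tr^+$ be the same genealogy with its root edge extended to $s-1$, and let $\emptyset^+=\emptyset$.
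For fertile $j$, let $A_j$ be the event that no sample occurs in $[s-1,s]$ and that the only fertile member at time $s$ is in deme $j$.
Define $A_\emptyset$ in the same way, with no fertile member at time $s$.
The rates are bounded above and below, so (A2) gives each of these events $\mathsf{P}_{i_0,s-1}$-probability at least $1/\Gamma$, uniformly in $s$.

Sterile individuals have $\varphi_s=0$.
On $A_j$, therefore, the sum in \eqref{eq:incr} reduces to $\varphi_s(j,\Tr)$, where $\Tr$ has the law of $\Tr^0$ under $\mathsf{P}_{j,s}$.
The whole family then has genealogy $\Tr^+$.
On $A_\emptyset$, the sum is zero and the genealogy is $\emptyset$.
Also $\bar x_j(s)\le\Gamma\bar x_{i_0}(s-1)$.
Restricting \eqref{eq:incr} to these events, we obtain
\[
\bar x_j(s)\Big\{\mathsf{E}_{j,s}\big[(\varphi_s(j,\Tr)-\varphi_{s-1}(i_0,\Tr^+))^2\big]+\varphi_{s-1}(i_0,\emptyset)^2\Big\}\le\Gamma\,\big(B_s(f)-B_{s-1}(f)\big).
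\]
Put $\chi_s(\Tr)=\varphi_{s-1}(i_0,\Tr^+)$ for $\Tr\ne\emptyset$, and $\chi_s(\emptyset)=0$.
Summing over $j$ shows that $\|\varphi_s-\chi_s(\Tr^0)\|\to0$ as $s\to-\infty$.

Now fix $s$.
Almost surely, $\Tr^{-\varepsilon}=\Tr^0=\Tr^{\varepsilon}$ for all small $\varepsilon$.
By reverse martingale convergence, $\varphi_s^\varepsilon\to\varphi_s$ in $L^2$.
If $\chi$ is $\chi_s$ truncated at a high level, then $\chi(\Tr^0)$ is close to $\chi_s(\Tr^0)$, and $\chi(\Tr^{-\varepsilon})\to\chi(\Tr^0)$ in $L^2$.
\end{proof}

\para{The hidden noise given the genealogy}
Let $B_m$ be the matrix $\ip{e_i,Be_j}$.

\begin{prop}\label{prop:cond}
For each $m$, there are $\Vis_N$-measurable vectors $\eta_N\in H_m$ such that, under $Q(\cdot\,|E_N)$, the conditional law of $\xi_N^m-\eta_N$ given $\Vis_N$ converges weakly, in probability, to $\mathcal{N}(0,I-B_m)$.
\end{prop}

\begin{proof}
Let $f$ be a basis vector of $H_m$, set to zero in small neighborhoods of $0$ and $\kappa$.
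By Lemma~\ref{lem:lr}, this cutoff changes $\xi_N(f)$ by an amount that is small in probability.
Choose $s$, $\varepsilon$ and $\chi$ as in Lemma~\ref{lem:forget}.
The same $s$ and $\varepsilon$ can be used for all basis vectors and their pairwise sums.
Put $\delta=c(s)$ and $\tau=S_{\fl{\delta N}}$.
We condition on $\tau<\infty$, relabel time so that $\tau$ becomes $s$, and follow the process until time $\varepsilon$.
Index the individuals alive at $\tau$ by $\ell$, and let $\mathcal{G}$ be generated by $\mathcal{F}_\tau$ and the genealogies $\Tr^\varepsilon_\ell$ of their families.

\emph{Step 1: independent families.}
Let $Q^\circ$ agree with $Q$ until $\tau$, and thereafter let the families evolve independently, with laws $\mathsf{P}_{i_\ell,s}$.
For $U\in L^2(\nu_s)$, write $U_\ell$ for its value on family $\ell$, and put
\[
\xi_N^\circ(U)=N^{-1/2}\sum_\ell\big(U_\ell-\mathsf{E}_{i_\ell,s}U\big).
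\]
Since $X_\tau/N\to\bar x(s)$, these variables converge under $Q^\circ$ to a centered Gaussian process $\xi^\circ$.
It is independent of the limit of $Y_\tau$, and $\xi^\circ(U)$ has variance $\sum_i\bar x_i(s)\operatorname{Var}_{i,s}U$.
Let $\Pi$ denote conditional expectation given the founder's deme and $\Tr^\varepsilon$.
The families remain independent given $\mathcal{G}$.
So, if $\Pi U=0$, the law of large numbers for the conditional variances and Lindeberg's theorem show that $\xi^\circ_N(U)$ is asymptotically $\mathcal{N}(0,\|U\|^2)$ \emph{conditionally on} $\mathcal{G}$.

\emph{Step 2: return to $Q$.}
The process $y_N(t)=\sqrt N\,(C_t/N-c(t))$, $s\le t\le\varepsilon$, is $\mathcal{G}$-measurable.
Under $Q^\circ$ it converges in law, uniformly in $t$, to a continuous process $y$, by the central limit theorem of Kurtz (1971).
We extend the notation $\Xi_f$ and $\|f\|$ to integrands on $(s,\varepsilon)$.
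By the branching property, the centered number of samples in a family up to time $t$ is $\Xi_{f^t}$, for a bounded deterministic $f^t$ supported before $t$.
Hence $y(t)$ is $\xi^\circ(\Xi_{f^t})$ plus an affine function of the limit of $Y_\tau$.

The ratio of the $Q$-rates to the $Q^\circ$-rates is $1+N^{-1/2}(\omega^N_u(t)+o_P(1))$, where
\[
\omega_u^N(t)=y_N(t-)\,\partial_c\log a_u[c(t)]+k_u(c(t))\,\sqrt N(\theta_N-\theta).
\]
Let $\omega$ be the limit of $\omega^N$.
Given the limit of $Y_\tau$, it is an affine Volterra functional of the noise, with bounded kernel.
Exactly as in Lemma~\ref{lem:lr}, $\dd Q/\dd Q^\circ$ converges in law to $L^\circ=\exp\{\int\omega\,\dd\xi^\circ-\frac12\|\omega\|^2\}$, and $\E L^\circ=1$.
By Le Cam's third lemma, limit laws under $Q$ are those under $Q^\circ$, reweighted by $L^\circ$.
Define
\[
\xi_N'(U)=\xi_N^\circ(U)-\ip{U,\Xi_{\omega^N}},
\]
where the realized path of $\omega^N$ is inserted as if it were a deterministic integrand.
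Comparing the compensators under $Q$ and $Q^\circ$ gives $\xi_N(f)=\xi_N'(\Xi_f)+o_P(1)$.
We claim that, under $Q$:
\begin{itemize}
\item[(a)] $\xi_N'(U)$ is asymptotically centered normal, with variance at most $\|U\|^2$;
\item[(b)] if $\Pi U=0$, then $\xi_N'(U)$ is asymptotically $\mathcal{N}(0,\|U\|^2)$ conditionally on $\mathcal{G}$.
\end{itemize}
For (a), split the centered version of $U$ into a part of the form $\Xi_{f'}$ and a part orthogonal to all such integrals.
Girsanov's theorem applies to the first part.
The value of $\xi^\circ$ on the second is independent of the first and of $L^\circ$.

For (b), let $G_N$ be any uniformly bounded $\mathcal{G}$-measurable variables.
Pass to a subsequence along which they converge, jointly with everything else, to $G$.
By Step~1, before reweighting, $\xi^\circ\circ(I-\Pi)$ is independent of $(\xi^\circ\circ\Pi,\omega,G)$.
Replace $\omega$ by its left-endpoint approximation $\omega'$ on a finite grid.
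Given $(\xi^\circ\circ\Pi,\omega,G)$, the corresponding weight is proportional to $\exp\{\xi^\circ((I-\Pi)\Xi_{\omega'})\}$.
This shifts the conditional mean of $\xi^\circ(U)$ by $\ip{U,\Xi_{\omega'}}$ and leaves its variance unchanged.
After this reweighting, $\xi^\circ(U)-\ip{U,\Xi_{\omega'}}$ is therefore $\mathcal{N}(0,\|U\|^2)$ and independent of $G$.
The approximate weights have mean one and converge in probability to $L^\circ$ as the grid is refined.
They thus converge in $L^1$, and the conclusion carries over to $\omega$.
Since $G_N$ was arbitrary, (b) follows.

\emph{Step 3: the observable part.}
Write $\chi$ for $\chi(\Tr^{-\varepsilon})$.
We have
\begin{equation}\label{eq:decomp}
\xi_N(f)=\xi_N'(\Xi_f-\varphi_s^\varepsilon)+\xi_N'(\varphi_s^\varepsilon-\chi)-\sum_{i\in\Dem}Y_{\tau,i}\,\mathsf{E}_{i,s}\chi+\eta_N(f)+o_P(1),
\end{equation}
where
\[
\eta_N(f)=N^{-1/2}\sum_\ell\chi(\Tr_\ell^{-\varepsilon})-\sqrt N\sum_{i\in\Dem}x_i(\fl{\delta N}/N)\,\mathsf{E}_{i,s}\chi-\ip{\chi,\Xi_{\omega^N}} .
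\]
With probability tending to one, the $n$-th sample falls in $(-\varepsilon,\varepsilon)$.
On that event, $\Vis_N$ is determined by $\mathcal{G}$, and $\eta_N(f)$ is determined by $\Vis_N$.
Indeed, since $\chi(\emptyset)=0$, the first sum involves only the subtrees obtained by cutting $\Vis_N$ at $\tau$.
The last term involves $\omega^N$ only up to time $-\varepsilon$, because later martingale increments are orthogonal to $\chi$.

By (a), the second term of \eqref{eq:decomp} has limiting variance below $\alpha^2$.
For the third term, recall that $\mathsf{E}_{i,s}\varphi_s^\varepsilon=0$, so
\[
|\mathsf{E}_{i,s}\chi|\le\|\varphi^\varepsilon_s-\chi\|\big/\sqrt{\bar x_i(s)}\le\Gamma\alpha/\sqrt\delta .
\]
By Lemma~\ref{lem:track}, $|Y_\tau|/\sqrt\delta$ is asymptotically tight, \emph{uniformly in} $\delta$.
The third term is therefore $O_P(\alpha)$.
By (b), the first term is asymptotically normal given $\mathcal{G}$, and hence given $\Vis_N$.
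Its variance is $\|f\|^2-\|\varphi_s^\varepsilon\|^2$, which is within $\alpha$ of $\ip{f,(I-B)f}$.

The first term is linear in $f$, so (b) applies to all linear combinations of basis vectors, and the covariances follow by polarization.
The other errors simply add.
Letting the cutoff and $\alpha$ tend to zero sufficiently slowly with $N$ completes the proof.
\end{proof}

\section{Results}\label{sec:results}

A likelihood ratio for the genealogy is the conditional expectation, given $\Vis_N$, of the corresponding ratio for the history.
Proposition~\ref{prop:cond} lets us compute such expectations.
It implies that $\eta_N$ is tight.
Factoring the characteristic function of $\xi_N^m$ then shows that $(\eta_N,\xi_N^m-\eta_N)$ converges in law to a pair $(\eta,\zeta)$ of independent centered Gaussian vectors, with covariances $B_m$ and $I-B_m$.
Probabilities are taken under $Q(\cdot\,|E_N)$ unless another law is named.

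\begin{lemma}\label{lem:condition}
Let $L_N$ and $L$ be as in Lemma~\ref{lem:lr}.
Let $F>0$ be continuous on $H_m$ with $\E F(\xi^m)=1$, and suppose that $R(y)=\E F(y+\zeta)$ is finite and continuous.
Put $\Delta=\E|L-F(\xi^m)|$.
Then, for every $\varepsilon>0$,
\[
\limsup_N Q\big(\,|\E[L_N|\Vis_N]-R(\eta_N)|>\varepsilon\;\big|\;E_N\big)\le3\Delta/\varepsilon .
\]
Under the law with density proportional to $L_N$, every limit law of $\eta_N$ is within total variation distance $\Delta$ of the law with density $R$ with respect to $\mathcal{N}(0,B_m)$.
\end{lemma}

\begin{proof}
For $M>0$, let $F_M=\min(F,M)$ and $R_M(y)=\E F_M(y+\zeta)$.
By uniform integrability, $\E|L_N-F_M(\xi^m_N)|\to\E|L-F_M(\xi^m)|$.
By Proposition~\ref{prop:cond} and the tightness of $\eta_N$, $\E[F_M(\xi_N^m)|\Vis_N]-R_M(\eta_N)\to0$ in probability.
The nonnegative variable $(R-R_M)(\eta_N)$ converges in law to one with mean $\E(F(\xi^m)-M)^+$.
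Apply Markov's inequality and let $M\to\infty$.

For the last claim, let $G$ be continuous with $|G|\le1$.
Then $\E[L_NG(\eta_N)]$ is asymptotically within $\E|L-F_M(\xi^m)|$ of $\E[R_M(\eta)G(\eta)]$.
Again let $M\to\infty$.
\end{proof}

\para{Reading $\eta$ and $B$ from the birth-death likelihood}
Apply Lemma~\ref{lem:condition} in case (ii), with $h=0$, $z\in H_m$ and $F(y)=\exp\{\ip{z,y}-\frac12\|z\|^2\}$.
Here $\Delta=0$, and we obtain
\[
\Lambda_N(\theta_N,z)-\Lambda_N(\theta_N,0)=\ip{z,\eta_N}-\tfrac12\ip{z,B_mz}+o_P(1).
\]
For any parameter value, abbreviate $\Lambda_N(\theta,z)$ to $\Lambda(z)$ and define
\begin{equation}\label{eq:fd}
\hat\eta_i=\tfrac12\{\Lambda(e_i)-\Lambda(-e_i)\},\qquad
\hat B_{ij}=\Lambda(e_i)+\Lambda(e_j)-\Lambda(e_i+e_j)-\Lambda(0).
\end{equation}
At $\theta_N$, these differences satisfy $\hat\eta=\eta_N+o_P(1)$ and $\hat B=B_m+o_P(1)$.
They require $O(m^2|\Ev|^2)$ evaluations of $\Lambda$, whatever the value of $N$.

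\para{The nonlinear likelihood}
Now apply Lemma~\ref{lem:condition} in case (i), with $F=F_{m,h}$.
Since $0\le B_m\le I$ and $I+\Sigma_m>0$, the matrix
\[
I+B_m^{1/2}\Sigma_mB_m^{1/2}=(I-B_m)+B_m^{1/2}(I+\Sigma_m)B_m^{1/2}
\]
is positive definite.
So $I+B_m\Sigma_m$ is invertible, with positive determinant.
The same argument shows that $I+B\Sigma$ is invertible on $H$.

Given $\xi^m=\eta+\zeta$, the vector $\eta$ is $\mathcal{N}(B_m\xi^m,B_m-B_m^2)$.
Reweighting by $F_{m,h}$ leaves this conditional law unchanged, and makes $\xi^m$ a $\mathcal{N}(k_mh,I+\Sigma_m)$ vector.
Hence $R=R_{m,h}$ is the density of $\mathcal{N}(B_mk_mh,\,B_m+B_m\Sigma_mB_m)$ with respect to $\mathcal{N}(0,B_m)$.
Explicitly,
\begin{equation}\label{eq:R}
\begin{aligned}
\log R_{m,h}(y)={}&-\tfrac12\log\det(I+B_m\Sigma_m)+\tfrac12\,y^\top\Sigma_m(I+B_m\Sigma_m)^{-1}y\\
&+h^\top k_m^\top(I+B_m\Sigma_m)^{-1}y-\tfrac12\,h^\top\Info_mh,
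\end{aligned}
\end{equation}
where $\Info_m=k_m^\top(I+B_m\Sigma_m)^{-1}B_mk_m$.
This derivation gives \eqref{eq:R} for all $y$ when $B_m$ is invertible.
In general, the Gaussian integral defining $R_{m,h}(y)$ converges for all $0\le B_m\le I$, because $I+\Sigma_m>0$, and \eqref{eq:R} follows by continuity.

Write $U_{N,m}\approx U'_{N,m}$ if, for every $\varepsilon>0$,
\[
\lim_{m\to\infty}\limsup_{N\to\infty}\operatorname{Prob}\big(|U_{N,m}-U'_{N,m}|>\varepsilon\big)=0 .
\]
By contiguity, it does not matter whether the probability is $Q(\cdot\,|E_N)$ or $P_\theta(\cdot\,|E_N)$.
By Lemma~\ref{lem:lr}, $\Delta\to0$ as $m\to\infty$, so $\E[L_N|\Vis_N]\approx R_{m,h}(\eta_N)$.
We may take logarithms here.
Indeed, $R_{m,h}(\eta)=\E[F_{m,h}|\eta]$, so that
$\operatorname{Prob}(R_{m,h}(\eta)\le\varepsilon^2)\le\operatorname{Prob}(F_{m,h}\le\varepsilon)+\varepsilon$,
and $F_{m,h}\to L>0$.
Thus
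\begin{equation}\label{eq:master}
\log\lik_N(\theta_N+h_N/\sqrt N)-\Lambda_N(\theta_N,0)\approx\log R_{m,h}(\eta_N).
\end{equation}

Define the \emph{closed-form likelihood} by
\begin{equation}\label{eq:closed}
\log\hat\lik_{N,m}(\theta)=\Lambda_N(\theta,0)-\tfrac12\log\det(I+\hat B\Sigma_m)+\tfrac12\,\hat\eta^\top\Sigma_m(I+\hat B\Sigma_m)^{-1}\hat\eta ,
\end{equation}
with every ingredient evaluated at $\theta$.
If the determinant is not positive, we omit the last two terms.
For fixed $m$, we have $\Sigma_m(\theta_N)\to\Sigma_m(\theta)$, by dominated convergence and \eqref{eq:Phi}.
Setting $h_N=0$ in \eqref{eq:master} and substituting \eqref{eq:fd}, we have proved the main result.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A4)}.
For every $\theta\in\Theta$, every sequence $\theta_N=\theta+O(N^{-1/2})$, and every $\varepsilon>0$,
\[
\lim_{m\to\infty}\limsup_{N\to\infty}P_\theta\Big(\big|\log\lik_N(\theta_N)-\log\hat\lik_{N,m}(\theta_N)\big|>\varepsilon\;\Big|\;E_N\Big)=0 .
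\]
In particular, $\hat\lik_{N,m_N}(\theta_N)/\lik_N(\theta_N)\to1$ in probability if $m_N\to\infty$ sufficiently slowly.
\end{thm}

\para{The information in a genealogy}
The terms of \eqref{eq:R} that involve $h$ determine the local shape of the exact likelihood.

\begin{thm}\label{thm:lan}
Assume {\rm(A1)--(A4)}, and put
\[
\Info=k^*(I+B\Sigma)^{-1}B\,k .
\]
There are $\Vis_N$-measurable vectors $\Delta_N$ such that, under $P_\theta(\cdot\,|E_N)$, $\Delta_N$ converges in law to $\mathcal{N}(0,\Info)$ and, whenever $h_N\to h$,
\[
\log\frac{\lik_N(\theta+h_N/\sqrt N)}{\lik_N(\theta)}=h^\top\Delta_N-\tfrac12\,h^\top\Info h+o_P(1).
\]
The matrix $\Info$ has the same null space as $\mathcal{J}=k^*Bk$.
\end{thm}

\begin{proof}
Take $\theta_N=\theta$ and put $\Delta_{N,m}=k_m^\top(I+B_m\Sigma_m)^{-1}\eta_N$.
By \eqref{eq:master} and \eqref{eq:R}, the log ratio is $\approx h^\top\Delta_{N,m}-\frac12h^\top\Info_mh$.
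The operator $B\Sigma$ is compact, and the projections on $H_m$ tend strongly to $I$.
So $B_m\Sigma_m\to B\Sigma$ in norm, and $\Info_m\to\Info$.

Define the $i$-th coordinate of $\Delta_N$ to be $\frac12\Info_{ii}$ plus the log ratio at the $i$-th unit vector.
Then $\Delta_N\approx\Delta_{N,m}$, which gives the expansion.
By the last part of Lemma~\ref{lem:condition}, the limit laws of $\eta_N$ under $P_\theta(\cdot\,|E_N)$ are within a distance tending to zero, as $m\to\infty$, of
\begin{equation}\label{eq:etalaw}
\mathcal{N}\big(0,\,(I+B_m\Sigma_m)B_m\big).
\end{equation}
Under \eqref{eq:etalaw}, $\Delta_{N,m}$ has covariance $\Info_m$.
This identifies the limit law of $\Delta_N$.

Finally, $\Info=k^*B^{1/2}(I+B^{1/2}\Sigma B^{1/2})^{-1}B^{1/2}k$, and the middle factor is positive and invertible.
\end{proof}

Since $P_{\theta+h_N/\sqrt N}(E_N)\to\pi$, the same expansion holds for the laws conditioned on $E_N$.
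These laws are thus locally asymptotically normal.
When $\Info$ is nonsingular, H\'ajek's convolution theorem says that the limit law of $\sqrt N(\hat\theta-\theta)$, for any regular estimator $\hat\theta$, is $\mathcal{N}(0,\Info^{-1})$ convolved with another law (Ibragimov and Has'minskii, 1981, Ch.~II).

\para{Estimation}
We use Le Cam's one-step construction (Le Cam and Yang, 2000).
Let $\tilde\theta$ be a pilot estimator with $\tilde\theta-\theta=O_P(N^{-1/2})$, rounded to the lattice $N^{-1/2}\mathbb{Z}^q$.
Pilots are constructed in \S\ref{sec:illus}.
Given a log likelihood $l$, apply the differences \eqref{eq:fd} to the function $h\mapsto l(\tilde\theta+h/\sqrt N)$, using the unit vectors of $\mathbb{R}^q$.
This gives a slope $\hat s$ and a curvature matrix $\hat H$.
Put $\hat\theta=\tilde\theta+N^{-1/2}\hat H^{-1}\hat s$, or $\hat\theta=\tilde\theta$ if $\hat H$ is singular.

\begin{thm}\label{thm:est}
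Assume {\rm(A1)--(A4)}, and suppose that $\Info$ is nonsingular and that such a pilot is given.
The following hold under $P_\theta(\cdot\,|E_N)$.
\begin{itemize}
\item[(a)] If $l=\log\hat\lik_{N,m}$, then $\sqrt N(\hat\theta-\theta)\approx\Info^{-1}\Delta_N$ and $\hat H\approx\Info$.
Thus, as $N$ and then $m$ tend to infinity, $\hat\theta$ attains the bound $\mathcal{N}(0,\Info^{-1})$, and Wald intervals based on $\hat H$ have their nominal coverage.
\item[(b)] If $l=\Lambda_N(\cdot,0)$, so that the correction is omitted, then $\hat H\to\mathcal{J}$ in probability, while $\sqrt N(\hat\theta-\theta)$ converges in law to
\[
\mathcal{N}\big(0,\ \mathcal{J}^{-1}+\mathcal{J}^{-1}k^*B\Sigma Bk\,\mathcal{J}^{-1}\big).
\]
\end{itemize}
\end{thm}

\begin{proof}
With probability as close to one as we please, $\tilde\theta$ takes one of a bounded number of deterministic values within $O(N^{-1/2})$ of $\theta$.
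We may therefore treat $\tilde\theta$ as a deterministic sequence.

In case (a), Theorems~\ref{thm:main} and~\ref{thm:lan} give
\[
l(\theta+h/\sqrt N)-l(\theta)\approx h^\top\Delta_N-\tfrac12h^\top\Info h
\]
at each of the finitely many points used.
The differences \eqref{eq:fd} are exact for quadratics.
So $\hat H\approx\Info$ and $\hat s\approx\Delta_N-\Info\sqrt N(\tilde\theta-\theta)$, as required.

In case (b), apply Lemma~\ref{lem:condition} in case (ii), with $\theta_N=\theta$, $z=0$ and $F(y)=\exp\{\ip{k_mh,y}-\frac12\|k_mh\|^2\}$.
As $k_m\to k$, this gives
\[
l(\theta+h/\sqrt N)-l(\theta)\approx h^\top k_m^\top\eta_N-\tfrac12h^\top\mathcal{J}h .
\]
Hence $\hat H\to\mathcal{J}$ and $\sqrt N(\hat\theta-\theta)\approx\mathcal{J}^{-1}k_m^\top\eta_N$.
Under \eqref{eq:etalaw}, the covariance of $k_m^\top\eta_N$ tends to $\mathcal{J}+k^*B\Sigma Bk$.
\end{proof}

\section{Illustrative examples}\label{sec:illus}

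\para{Models identified by their sampling curve}
Theorems~\ref{thm:main} and~\ref{thm:lan} need no identifiability.
The following condition is sufficient for the additional hypotheses of Theorem~\ref{thm:est}.

\begin{prop}\label{prop:pilot}
Let $\theta$ be interior to a known compact convex set $\Theta_0\subset\Theta$.
Suppose that, on $\Theta_0$, the map from the parameter to the function $\bar\psi$ on $(0,\kappa]$ is injective and has injective differential.
Then a pilot estimator exists and $\Info$ is nonsingular.
\end{prop}

\begin{proof}
The intensity of $C$ under $Q$ is $N\bar\psi(C/N)+\sqrt N\,\psi\cdot Y$.
Integrating $\dd C/(N\bar\psi(C/N))$ and using Lemma~\ref{lem:track}, we find, for $0<c<c'\le\kappa$,
\[
S_{\fl{c'N}}-S_{\fl{cN}}=\int_c^{c'}\frac{\dd c''}{\bar\psi(c'',\theta_N)}+O_P(N^{-1/2}).
\]
By Lemma~\ref{lem:lr}, this also holds under $P_{\theta_N}(\cdot\,|E_N)$.
The asymptotic tail bound for the error is the same for all sequences $\theta_N=\theta+O(N^{-1/2})$.

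By compactness, finitely many of these integrals define an immersion of $\Theta_0$.
Finitely many more make it injective, and hence bi-Lipschitz.
Matching them to the observed times by least squares gives a $\sqrt N$-consistent estimator.

If $\Info h=0$ with $h\ne0$, Theorem~\ref{thm:lan} implies that the laws of $\Vis_N$ at $\theta$ and at $\theta+th/\sqrt N$ merge in total variation, for every $t$.
For large $t$, this contradicts the common error bound for the estimator.
\end{proof}

\para{SIR model}
Take $\theta=(\beta,\gamma,\psi)$ with $\beta>\gamma$, and let sampling leave the host infectious.
Number the infection, recovery and sampling events $1,2,3$.
Then
\[
x_J(c)=1-e^{-\beta c/\psi},\qquad x_I(c)=x_J(c)-\frac{\gamma c}{\psi},\qquad
(\rho_1,\rho_2,\rho_3)=\Big(\frac\beta\psi e^{-\beta c/\psi},\ \frac\gamma\psi,\ 1\Big),
\]
and (A4) holds when $x_I(\kappa)>0$.
Here $D=0$, so $\Phi=I$.
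Only the infection rate is subject to feedback:
\[
(Kf)_1(c)=-\frac\beta\psi\int_0^ce^{\beta(c-c')/\psi}\,\big(f_1(c')-f_3(c')\big)\,\dd c',\qquad (Kf)_2=(Kf)_3=0 .
\]
This kernel and the single-type birth-death likelihood are all that \eqref{eq:closed} requires.

The sampling curve is $\bar\psi(c)=\psi(1-e^{-\beta c/\psi})-\gamma c$.
It determines $(\psi,\beta/\psi,\gamma)$, and its derivatives in these three coordinates are linearly independent.
Proposition~\ref{prop:pilot} therefore applies.
All three rates can be estimated efficiently, at rate $\sqrt N$, from one genealogy.

\para{The correction cannot be dropped}
For the SIR model, $\log\lik_N(\theta)-\Lambda_N(\theta,0)$ does not tend to zero in probability, for any admissible $\theta$ and $\kappa$.
If it did, the laws of $\Vis_N$ under $P_\theta$ and $Q_\theta$ would merge in total variation.
We show that the sample times alone distinguish them.

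Consider the observable process with increments $N^{-1/2}\{\dd C-N\bar\psi(C/N)\,\dd t\}$, indexed by $c=C/N>0$.
By the proof of Lemma~\ref{lem:lr}, its limit is $\dd O=\dd\xi_3+(Y_I/x_I)\,\dd c$.
Here $Y_I=Y_J-Y_R$, with
\[
\dd Y_J=\dd\xi_1-\rho_1\,\dd\xi_3,\qquad \dd Y_R=\dd\xi_2-\rho_2\,\dd\xi_3 .
\]
Under $Q_\theta$, the $\xi_u$ are martingales.
Under $P_\theta$, reweighting by $L$ gives $\xi_1$ the drift $-(\beta/\psi)Y_J$.
For $c_1<c_2$, the covariance density of $O$, multiplied by $x_I(c_2)$, is $\operatorname{Cov}(Y_I(c_2),\dd O(c_1))/\dd c_1$.
Under $Q_\theta$, this does not depend on $c_2$.
Under $P_\theta$, it is a term free of $c_2$ plus
\[
e^{-\beta(c_2-c_1)/\psi}\Big\{\frac{\operatorname{Cov}(Y_J(c_1),Y_I(c_1))}{x_I(c_1)}-\rho_1(c_1)\Big\}.
\]
As $c_1\downarrow0$, the covariance is asymptotic to $\rho_1(1+\rho_1-\rho_2)c_1$, and $x_I(c_1)$ to $(\rho_1-\rho_2)c_1$.
The expression in braces thus tends to $\beta/(\beta-\gamma)\neq0$, so the two limit laws differ.

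\section{Discussion}\label{sec:disc}

For large outbreaks, Theorem~\ref{thm:main} replaces the filter equations of King et al.\ (2022, 2024) by a finite formula.
The integration over lineage demes is done once and for all by linear pruning.
What remains of the interaction among lineages is a Gaussian integral, whose dimension depends on the desired accuracy but not on the size of the population or the sample.

The formula has a simple reading.
If $\Sigma_m$ were positive definite, the correction in \eqref{eq:closed} would be the Gaussian approximation to the average of the birth-death likelihood ratio over random log-rate perturbations $z\sim\mathcal{N}(0,\Sigma_m)$.
Feedback can damp fluctuations as well as amplify them, so $\Sigma$ is in general indefinite, but the algebra is the same.
Likewise, the information is formally $k^*(B^{-1}+\Sigma)^{-1}k$.
Here $B^{-1}$ is the uncertainty that a linear model would leave about the rates, and $\Sigma$ is the change in demographic variance caused by feedback.

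Theorem~\ref{thm:est} settles the questions of bias and lost information for the birth-death approximation in which rates are indexed by cumulative samples.
That approximation has no bias at the scale of its standard error.
Its reported covariance, however, omits the term $\mathcal{J}^{-1}k^*B\Sigma Bk\,\mathcal{J}^{-1}$.
Its inefficiency is the amount by which the covariance in part (b) exceeds $\Info^{-1}$.
Restoring the last two terms of \eqref{eq:closed} removes both defects.

The results have limits.
They are asymptotic, with no rate in $N$ and no rule for choosing $m$ at a given $N$, and we have made no numerical study.
They describe the likelihood within $O(N^{-1/2})$ of the true parameter.
That suffices for efficient estimation and testing, but it says nothing about distant local maxima.
The number of samples is proportional to $N$, and the genealogy is taken as known.
Finally, the spectral condition (A3) enters through \eqref{eq:dissip}.
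When a second eigenvalue exceeds $r/2$, early chance events can perturb the composition of the population by more than $\sqrt N$ (Janson, 2004), and one observed clock should no longer suffice.
Extending \eqref{eq:closed} to such weakly coupled populations, and to genealogies known only through sequences, remains open.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Andersen, P.~K., Borgan, \O., Gill, R.~D., and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer.
\item Athreya, K.~B. (1968). Some results on multitype continuous time Markov branching processes. \emph{Ann. Math. Statist.} 39, 347--357.
\item Barbour, A.~D. and Reinert, G. (2013). Approximating the epidemic curve. \emph{Electron. J. Probab.} 18, no.~54.
\item Cabr\'e, X., Fontich, E., and de la Llave, R. (2003). The parameterization method for invariant manifolds, I and II. \emph{Indiana Univ. Math. J.} 52, 283--360.
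\item Grenfell, B.~T., et al. (2004). Unifying the epidemiological and evolutionary dynamics of pathogens. \emph{Science} 303, 327--332.
\item Ibragimov, I.~A. and Has'minskii, R.~Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\item Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110, 177--245.
\item King, A.~A., Lin, Q., and Ionides, E.~L. (2022). Markov genealogy processes. \emph{Theor. Popul. Biol.} 143, 77--91.
\item King, A.~A., Lin, Q., and Ionides, E.~L. (2024). Exact phylodynamic likelihood via structured Markov genealogy processes. arXiv:2405.17032.
\item K\"uhnert, D., Stadler, T., Vaughan, T.~G., and Drummond, A.~J. (2014). Simultaneous reconstruction of evolutionary history and epidemiological dynamics from viral sequences with the birth-death SIR model. \emph{J. R. Soc. Interface} 11, 20131106.
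\item Kurtz, T.~G. (1971). Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. \emph{J. Appl. Probab.} 8, 344--356.
\item Le Cam, L. and Yang, G.~L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16, 483--520.
\item Le Cam, L. and Yang, G.~L. (2000). \emph{Asymptotics in Statistics}, 2nd ed. Springer.
\item Louca, S. and Pennell, M.~W. (2020). A general and efficient algorithm for the likelihood of diversification and discrete-trait evolutionary models. \emph{Syst. Biol.} 69, 545--556.
\item Maddison, W.~P., Midford, P.~E., and Otto, S.~P. (2007). Estimating a binary character's effect on speciation and extinction. \emph{Syst. Biol.} 56, 701--710.
\item Rasmussen, D.~A., Ratmann, O., and Koelle, K. (2011). Inference for nonlinear epidemiological models using genealogies and time series. \emph{PLoS Comput. Biol.} 7, e1002136.
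\item Shiga, T. and Tanaka, H. (1985). Central limit theorem for a system of Markovian particles with mean field interactions. \emph{Z. Wahrsch. Verw. Gebiete} 69, 439--459.
\item Stadler, T. (2010). Sampling-through-time in birth-death trees. \emph{J. Theor. Biol.} 267, 396--404.
\item Stadler, T. and Bonhoeffer, S. (2013). Uncovering epidemiological dynamics in heterogeneous host populations using phylogenetic methods. \emph{Phil. Trans. R. Soc. B} 368, 20120198.
\item Stadler, T., K\"uhnert, D., Bonhoeffer, S., and Drummond, A.~J. (2013). Birth-death skyline plot reveals temporal changes of epidemic spread in HIV and hepatitis C virus (HCV). \emph{Proc. Natl. Acad. Sci. USA} 110, 228--233.
\item Sznitman, A.-S. (1984). Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated. \emph{J. Funct. Anal.} 56, 311--336.
\item Tang, M., Dudas, G., Bedford, T., and Minin, V.~N. (2023). Fitting stochastic epidemic models to gene genealogies using linear noise approximation. \emph{Ann. Appl. Stat.} 17, 1--22.
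\item Vaughan, T.~G., et al. (2019). Estimating epidemic incidence and prevalence from genomic data. \emph{Mol. Biol. Evol.} 36, 1804--1816.
\item Volz, E.~M. (2012). Complex population dynamics and the coalescent under neutrality. \emph{Genetics} 190, 187--201.
\item Volz, E.~M., et al. (2009). Phylodynamics of infectious disease epidemics. \emph{Genetics} 183, 1421--1430.
\item Whitehouse, M., Whiteley, N., and Rimella, L. (2023). Consistent and fast inference in compartmental models of epidemics using Poisson approximate likelihoods. \emph{J. R. Stat. Soc. B} 85, 1173--1203.
\end{list}

\end{document}
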